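\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand\Z{{\mathbb Z}}
\newcommand\E{{\mathbb E}}
\newcommand\cW{{\mathcal W}}
\newcommand\cF{{\mathcal F}}
\newcommand\cP{{\mathcal P}}
\newcommand\hPhi{\widehat\Phi}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A sharp Borel-Cantelli lemma for the stadium billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the sequences of discs $A_n$ in the phase space of the
Bunimovich stadium such that, almost surely, $T^nx\in A_n$ infinitely
often. Centres and radii are arbitrary. The criterion is that the
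expected number of laminar phases containing a hit is infinite. It
follows that the stadium has the shrinking target property at every
point, although its correlations are not summable. For moving centres
the condition $\sum\mu(A_n)=\infty$ is not sufficient, because of
Besicovitch sets. The sharp sufficient condition loses exactly one
logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Given a probability preserving map $T$ of $(M,\mu)$, call $(A_n)$ a
\emph{Borel-Cantelli sequence} if almost every $x$ satisfies
$T^nx\in A_n$ for infinitely many $n$. This requires
$\sum\mu(A_n)=\infty$. When $T$ is chaotic and the $A_n$ are balls, one
would like to know whether this condition is sufficient and, if not,
what replaces it.

Positive answers for uniformly hyperbolic and partially hyperbolic maps
are due to Chernov and Kleinbock \cite{CK} and Dolgopyat \cite{Do}. For
intermittent interval maps, Kim \cite{Ki} found counterexamples.
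Gou\"ezel \cite{Go} then proved that every sequence of intervals with
divergent sum of \emph{lengths} is Borel-Cantelli, even when
correlations are not summable. See \cite{GNO,Wa} for further results in
dimension one. For nonuniformly hyperbolic maps, the criteria of Haydn,
Nicol, Persson and Vaienti \cite{HNPV} require fast decay of
correlations and a lower bound on $\mu(A_n)$. They do not cover the
basic example of Hamiltonian intermittency, the stadium, where
correlations decay like $1/n$ and in general no faster
\cite{Ma,CZ1,CZ2,BG}. For the stadium there are Poisson laws at almost
every centre \cite{PS} and statistical laws for fixed indicator
functions \cite{BS}, but we know of no Borel-Cantelli lemma under a
divergence condition alone. We solve the problem for arbitrary sequences
of discs in this system.

The stadium consists of the rectangle $[0,L]\times[-1,1]$, with $L>0$,
and two unit half-discs attached to its vertical sides. Its collision
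map $T$ preserves the probability measure
$\dd\mu=c_0\cos\phi\dd s\dd\phi$, where $s$ is arclength and
$\phi\in(-\pi/2,\pi/2)$ is the angle with the normal. The phase space
$M$ is made of four rectangles, one for each arc and each flat side. A
\emph{disc} is a ball of one of these rectangles for the Euclidean
distance in $(s,\phi)$. Its centre may lie on the boundary of the
rectangle, and its radius is at most the diameter of the rectangle. Put
\begin{equation}
 u=|\phi|\ \text{ on the flat sides},\qquad
 u=\pi/2-|\phi|\ \text{ on the arcs}.
\end{equation}
The set $\{u=0\}$ consists of the bouncing ball orbits and the sliding
directions.

An orbit splits into laminar phases, which we call \emph{series}. These
are the maximal runs of consecutive collisions with one arc, or with the
flat sides. During a series $u$ is constant, and each collision advances
the position by $\Delta(u)$. Here $\Delta(u)=2u$ on the arcs, and
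$\Delta(u)=2\tan u$ on the flat sides, where position means abscissa.
Given discs $(A_n)_{n\geq0}$ and $t\in\Z$, let
\[
 H_t=\{x:\text{a series begins at time $t$ and contains a time $n$ with }
 T^nx\in A_n\}.
\]
Thus $\mu(H_t)$ is the measure of an explicit union of sheared pieces of
discs. Only the integrable motion within one series enters its
definition. Our main result is the following.

\begin{thm}\label{main}
Let $(A_n)$ be any sequence of discs. If $\sum_t\mu(H_t)=\infty$, then
$(A_n)$ is a Borel-Cantelli sequence. Otherwise, almost every $x$
satisfies $T^nx\in A_n$ for only finitely many $n$.
\end{thm}

This criterion leads to conditions on the measures of the discs.

\begin{thm}\label{suff}
A sequence of discs $A_n$ of radii $r_n$ is Borel-Cantelli in each of
the following cases:
\begin{enumerate}
\item $\sum_n\int_{A_n}\dd\mu/\log(2/u)=\infty$;
\item $\sum_n\mu(A_n)/\log(2+1/r_n)=\infty$;
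\item $\sum_n\mu(A_n)=\infty$, and the centres stay at a positive
distance from $\{u=0\}$;
\item $\sum_n\mu(A_n)=\infty$, and all the discs have the same centre.
\end{enumerate}
\end{thm}

By (4), the stadium has the shrinking target property in the sense of
Fayad \cite{Fa}: the centre is arbitrary and the radii need not be
monotone. By (1), the measure $\dd\mu/\log(2/u)$ plays the part that
Lebesgue measure plays in \cite{Go}. The logarithm is optimal.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $g>0$ satisfy $\limsup_{r\to0}g(r)|\log r|=\infty$, for
instance $g=1$. There are discs $A_n$ of nonincreasing radii $r_n$, with
$u$ comparable to $r_n$ on $A_n$, such that $\sum g(r_n)\mu(A_n)=\infty$
and almost every $x$ satisfies $T^nx\in A_n$ only finitely often.
\item For every $\lambda>1$, there is a sequence of discs $A_n$ which is
not Borel-Cantelli, although the concentric discs $\lambda A_n$ form a
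Borel-Cantelli sequence.
\end{enumerate}
\end{thm}

Part (2) says that the analogue of Cassels' scaling lemma \cite{Ca}
fails in the stadium.

Here is the mechanism behind these results. During a series, the
preimages of discs are thin tubes with distinct directions. Their
overlaps satisfy C\'ordoba's estimate \cite{Co}
\begin{equation}
 \mu(A_i\cap T^{-k}A_{i+k}\cap\{\text{same series}\})
 \leq C\,\frac{\sqrt{\mu(A_i)\mu(A_{i+k})}}{k},
\end{equation}
at least after trimming the discs. The sum of $1/k$ diverges, and the
resulting logarithmic loss is real, since the centres can be chosen so
that the tubes form a Besicovitch set. This is a different obstruction
from the one in \cite{Ki}, where an orbit stays inside the targets for a
long time.

The main work is to show that there is no further loss between different
series. As in \cite{Go}, the rate of mixing is too slow for this
purpose. We replace the renewal operators used there by two geometric
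arguments. For two distant hits, we push the first target forwards and
the second one backwards until both consist of long curves. These curves
are transverse, which gives quasi-independence without any use of
mixing. For two close hits, we give each piece of target a suitable
\emph{size}, and iterate the larger piece towards the smaller one.

\begin{rem}
A ball of $M$ that straddles a junction between an arc and a flat side
contains a disc in our sense of comparable measure. Cases (2) and (4) of
Theorem \ref{suff} therefore hold for such balls too. We do not prove an
asymptotic formula for the number of hits.
\end{rem}

\section{Abstract tools}

We write $X\lesssim Y$ for $X\leq CY$, and $X\asymp Y$ for
$X\lesssim Y\lesssim X$. Outside this section, constants depend only on
$L$ unless stated otherwise.

We will use the second moment inequality
\begin{equation}\label{eq:second}
 \mathbb P(S>0)\geq(\E S)^2/\E S^2,
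\end{equation}
valid for $S\geq0$, and one result from the literature on billiards
(Bunimovich \cite{Bu}, see also \cite[Chapter 8]{CM}).

\begin{thm}\label{K}
The map $(T,\mu)$ is a K-automorphism. In particular it is ergodic, and
for every finite partition $\cP$ the $\sigma$-algebra
$\bigcap_n\sigma(T^{-i}\cP,\ i\geq n)$ is trivial.
\end{thm}

We will also need a maximal inequality.

\begin{lem}\label{mart}
Let $1<\beta<2$, $n\geq1$ and $C_0>0$. Let $(\cF_j)$ be a filtration,
$V_j\geq0$ be $\cF_j$-measurable and $\tau_j\geq0$ be
$\cF_{j+1}$-measurable. Assume that
\[
 \E V_j\leq C_0,\qquad \E(V_{j+n}|\cF_j)\leq V_j/4+C_0,\qquad
 \E(\tau_j^\beta|\cF_j)\leq C_0V_j.
\]
For every $\eta>0$ there is $K=K(\eta,\beta,n,C_0)$ such that, with
probability at least $1-\eta$, one has
$\sum_{j=0}^l(V_j^{1/\beta}+\tau_j)\leq K(l+1)$ for all $l\geq0$.
\end{lem}

\begin{proof}
Let $U_j=V_j^{1/\beta}$. Jensen's inequality gives
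$\E(U_{j+n}|\cF_j)\leq U_j/2+C$ and $\E(\tau_j|\cF_j)\leq CU_j$. The
variables $\tau_j-\E(\tau_j|\cF_j)$ are martingale differences bounded
in $L^\beta$. So are the variables $U_{j+n}-\E(U_{j+n}|\cF_j)$, for $j$
in a residue class modulo $n$. By Burkholder's inequality, the partial
sums $M_l$ of each of these $n+1$ sequences satisfy
$\E\max_{l\leq2^i}|M_l|^\beta\lesssim2^i$.

Since $\sum_i2^{i(1-\beta)}<\infty$, for $K'$ large we have, with
probability at least $1-\eta$, both $|M_l|\leq K'(l+1)$ for all $l$ and
$U_0,\dots,U_{n-1}\leq K'$. On this event
$\sum_{j\leq l}U_j\leq\frac12\sum_{j\leq l}U_j+O(l+1)$, and
$\sum_{j\leq l}\tau_j\leq C\sum_{j\leq l}U_j+O(l+1)$.
\end{proof}

\section{The crossing map}

Lemmas \ref{curves}--\ref{growth} below are versions of known estimates
for the stadium, see \cite{Ma,CZ1} and \cite[Chapter 8]{CM}. We prove
them because we need a weighted form, in coordinates adapted to the
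series.

A \emph{crossing} is a unit vector based on one of the two vertical
diameters and transverse to it. Let $\Omega_1$ be the set of crossings
entering a half-disc, $\Omega_2$ the set of those entering the
rectangle, and $\Omega=\Omega_1\cup\Omega_2$. Rotate the table by $\pi$
if necessary, so that the vector points to the right. Let $\alpha$ be
its angle with the horizontal and $h$ its height, and put
$p=h\cos\alpha$. Then $\Omega$ consists of four copies of
$Y=\{|\alpha|<\pi/2,\ |p|<\cos\alpha\}$.

Let $\Phi$ send a crossing to the next one, and let $\tau$ be the number
of collisions in between. These collisions form a series if $\tau>0$. A
reflection in an arc preserves $p$ and turns the velocity by $2\psi$,
where $\psi=\arccos|p|$. Reflections in the flat sides can be unfolded.
Hence
\begin{align*}
 \Phi(\alpha,p)&=(\alpha+\sgn(p)(\pi-2N\psi),\ p),&\tau&=N\geq1
 &&\text{on }\Omega_1,\\
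 \Phi(\alpha,p)&=(-1)^m(\alpha,\ p+L\sin\alpha-2m\cos\alpha),&\tau&=|m|
 &&\text{on }\Omega_2.
\end{align*}
The integers $N$ and $m$ are determined by
\begin{equation}\label{eq:Nm}
 |(\pi+\sgn(p)\alpha)/\psi-2N|<1,\qquad |h+L\tan\alpha-2m|<1.
\end{equation}
Note that $m$ is zero or has the sign of $\alpha$. The angle $u$ equals
$\psi$ on $\Omega_1$ and $\pi/2-|\alpha|$ on $\Omega_2$, and
$1+\tau\asymp1/u$. A \emph{branch} of $\Phi$ is given by a copy of $Y$
and a value of $m$ or of $N$, together with the sign of $p$ if $N\geq2$.
A branch of $\Phi^l$ is given by $l$ successive branches of $\Phi$.

Put $(a,b)=(p,\alpha)$ on $\Omega_1$ and $(a,b)=(\alpha,p)$ on
$\Omega_2$. On each branch,
\begin{equation}\label{eq:twist}
 \Phi(a,b)=\pm(b+\omega(a),a),\qquad
 \Lambda:=\omega'=
 \begin{cases}2N/\sin\psi\asymp u^{-2}&\text{on }\Omega_1,\\
 L\cos\alpha+2m\sin\alpha\asymp u^{-1}&\text{on }\Omega_2.\end{cases}
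\end{equation}
In particular $\Lambda\geq c>0$. Also $|\Lambda'|\lesssim\Lambda^2$,
since $\Lambda'=\Lambda p/\sin^2\psi$ on $\Omega_1$ and
$|\Lambda'|\leq2$ on $\Omega_2$. The invariant measure $\dd a\dd b$
corresponds to $\cos\phi\dd s\dd\phi$. Reversing the velocity defines a
map $\iota(\alpha,p)=(\alpha,-p)$ that exchanges $\Omega_1$ and
$\Omega_2$ and conjugates $\Phi$ to $\Phi^{-1}$. It exchanges the $a$
and $b$ axes and changes the sign of slopes.

Consider a point of $\Omega_1$ where $\epsilon=\pi/2-|\alpha|$ is small,
and put $q=\sgn(\alpha)\arcsin p\in(-\epsilon,\epsilon)$. The value of
$\epsilon$ at its image is
\begin{equation}\label{eq:corner}
 \tilde\epsilon=\epsilon-2q\ \text{ if }q<\epsilon/3\ (N=1),\qquad
 \tilde\epsilon=4q-\epsilon\ \text{ if }q>\epsilon/3\ (N=2).
\end{equation}
So $\epsilon/3<\tilde\epsilon<3\epsilon$. Together with $\iota$, this
shows that $\Phi$ changes $\cos\alpha$ by a bounded factor on all of
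$\Omega$.

For $\eta>0$ let
$U_\eta=\Omega_1\cap(\{\cos\alpha<\eta\}\cup\{|p|>1-\eta\})$. If $|p|$
is close to $1$, then $\alpha$ is small, and the formulas above show
that $|p|$ is still close to $1$ after applying $\Phi^{\pm1}$. Therefore
\begin{equation}\label{eq:U}
 \text{for every $\eta>0$ there is $\eta'>0$ such that }
 \Phi^{\pm2}U_{\eta'}\subset U_\eta.
\end{equation}

Segments $\{b=\text{const}\}$ are called horizontal, and segments
$\{a=\text{const}\}$ vertical. The \emph{components} of $\Phi^lW$ are
the images of the nonempty intersections of a curve $W$ with the
branches of $\Phi^l$. Let $\cW$ be the set of components of $\Phi^lI$,
where $I$ is a horizontal segment and $l\geq0$, except that we require
$l\geq1$ if $I\subset\Omega_2$. Lengths $|\cdot|$ on these curves are
measured in the coordinate $a$, and $J_l$ is the expansion of this
length under $\Phi^l$. Put
\[
 \nu(W)=\sup_W\frac1{\cos\alpha},\qquad
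 z_l^\kappa(W)=\sum_{W'\text{ component of }\Phi^lW}
 \nu(W')^\kappa\sup_{\Phi^{-l}W'}J_l^{-1},\qquad z_l=z_l^0.
\]
The chain rule gives
$z^\kappa_{l+n}(W)\leq\sum_{W'}\sup(J_l^{-1})\,z^\kappa_n(W')$.

\begin{lem}\label{curves}
Let $W$ belong to $\cW$ or be a horizontal segment.
\begin{enumerate}
\item The components of $\Phi^lW$ are graphs over intervals, with slope
$k=\dd b/\dd a\in[0,C]$. There is $\lambda_0>1$ such that
$J_l\gtrsim\lambda_0^l$, and $J_l$ varies by a bounded factor on the
preimage of each component.
\item We have
\begin{equation}\label{eq:one}
 z_1(W)\lesssim\sup_W\Lambda^{-1}+\int_W\frac{\dd a}{u}.
\end{equation}
\item If $W\in\cW$, then $\cos\alpha\asymp1/\nu(W)$ on $W$,
$|W|\lesssim1/\nu(W)$ and $z_1(W)\lesssim1$. If moreover
$W\subset\Omega_1$, then $k\lesssim\cos\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
We first check that a graph with $k\geq0$ meets each branch in an arc.
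On $\Omega_1$, the quantity $(\pi+\sgn(p)\alpha)/\psi$ in \eqref{eq:Nm}
increases with $|p|$ on either side of $p=0$, and $N=1$ near $p=0$. On
$\Omega_2$, suppose that $h+L\tan\alpha$ equals an odd integer $j$. Then
$j\sin\alpha>0$, and its derivative along the graph is
$(k+j\sin\alpha+L\cos\alpha)/\cos\alpha>0$. So each odd value is crossed
at most once. The same computations show that the boundaries between
branches are decreasing curves.

By \eqref{eq:twist}, $J_1=\Lambda+k$ and the new slope is
$1/(\Lambda+k)$. Two steps therefore expand by at least $1+c^2$. The
derivative of the new slope has modulus
$|\Lambda'+k'|/J_1^3\leq C+|k'|/J_1^3$, so $k'$ stays bounded under
iteration. The derivative of $\log J_1$ with respect to the new
coordinate $a$ then has modulus $|\Lambda'+k'|/J_1^2\lesssim1$. Summing
a geometric series of lengths gives (1).

All but two components of $\Phi W$ come from arcs that cross a whole
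branch. By \eqref{eq:Nm}, such a component runs from $\alpha=-\psi$ to
$\alpha=\psi$ if $W\subset\Omega_1$, and from $h=-1$ to $h=1$ if
$W\subset\Omega_2$. Its length is comparable to the value of $u$ on the
branch. With (1), this gives (2).

A curve of $\cW$ in $\Omega_1$ is horizontal, or its slope is at most
the inverse of the previous value of $\Lambda$. In both cases
$k\lesssim\cos\alpha$, so $\cos\alpha$ varies by a bounded factor on it.
The same then holds on its images in $\Omega_2$. The bound on $|W|$
follows, using $|p|<\cos\alpha$ in $\Omega_1$. Finally \eqref{eq:one}
gives $z_1(W)\lesssim1$, because $\int\dd p/\psi<\infty$.
\end{proof}

\begin{lem}\label{complex}
For all $\eta>0$ and $K\geq1$ there is $\delta>0$ with the following
property. If $W\in\cW$ lies in $\Omega_1\setminus U_\eta$ and
$|W|<\delta$, then $\Phi^{2K}W$ has at most $CK$ components, where $C$
does not depend on $\eta$ or $K$.
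\end{lem}

\begin{proof}
By compactness, it suffices to work near a point $z_0$ of the closure of
$\Omega_1\setminus U_\eta$. We identify nearby crossings with their
first collision, which depends smoothly on $(\alpha,p)$ up to
$\partial Y$. By \eqref{eq:U}, nearby orbits make a bounded number of
collisions in $2K$ steps. The cut points of $W$ are points whose orbit
hits a junction during these steps.

Since the table is convex and $C^1$, the map $T$ is a homeomorphism of
the cylinder $M$. It is semi-algebraic in Cartesian coordinates. Hence,
near $z_0$, the set of points whose $i$-th collision is at a junction is
empty, unless this happens for $z_0$ itself. In that case it consists of
at most two arcs issuing from $z_0$. Any two of these arcs coincide or
meet only at $z_0$.

The orbit of $z_0$ is not vertical at a junction. So nearby orbits cross
a diameter next to each of its collisions with a junction, and only
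$O(K)$ indices $i$ are involved. Each arc lying in $Y$ is the preimage,
under one branch of an iterate of $\Phi$, of a boundary between
branches. It is decreasing, because $\Phi^{-1}$ preserves negative
slopes. Thus $W$ meets it at most once.
\end{proof}

\begin{lem}\label{growth}
There are $\kappa_0\in(0,1/10]$ and $\theta\in(0,1)$ such that, for
$\kappa\in\{0,\kappa_0\}$, $W\in\cW$ and $l\geq0$,
\[
 z_l^\kappa(W)\lesssim\theta^l\nu(W)^\kappa+|W|.
\]
\end{lem}

\begin{proof}
By Lemma \ref{curves}, $z_1^\kappa(W)\lesssim\nu(W)^\kappa$. We claim
that there are $K$ and $\delta$ such that
\begin{equation}\label{eq:claim}
 z_{2K}^\kappa(W)\leq\tfrac12\nu(W)^\kappa
 \qquad\text{if }W\subset\Omega_1\text{ and }|W|<\delta.
\end{equation}
If $|W|\geq\delta$, then $\nu(W)\lesssim1/\delta$. So the claim gives
$z_{2K}^\kappa(W)\leq\frac12\nu(W)^\kappa+C|W|$ for all $W\in\cW$ in
$\Omega_1$. The chain rule and bounded distortion turn this into
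$z^\kappa_{2K(n+1)}(W)\leq\frac12z^\kappa_{2Kn}(W)+C'|W|$, and the lemma
follows.

We first show that $z_2^\kappa(W)\leq0.95\,\nu(W)^\kappa$ if
$W\subset U_{\eta_0}$, with $\eta_0$ small. Where $|p|>1-\eta_0$, we
have $\nu\asymp1$, and \eqref{eq:one} gives
$z_2^\kappa(W)\lesssim z_1(W)\lesssim\sqrt{\eta_0}$. Where
$\cos\alpha<\eta_0$, the angle $\epsilon$ is constant on $W$ up to a
factor $1+o(1)$, by Lemma \ref{curves}(3). By \eqref{eq:corner}, $\Phi
W$ has at most two components, expanded at least by $2$ and by $4$. Each
of them meets only branches with
$L(1-o(1))/6\epsilon\leq|m|\leq3L(1+o(1))/2\epsilon$, where
$\Lambda\geq2|m|(1-o(1))$. The weight $\nu$ grows at most by a factor
$3+o(1)$. Hence
\[
 \frac{z_2^\kappa(W)}{\nu(W)^\kappa}\leq
 3^\kappa\Bigl(\frac12+\frac14\Bigr)\frac{\log9}{2}+o(1)<0.95
 \qquad\text{for }\kappa\leq1/10.
\]

Given $K$, use \eqref{eq:U} to choose $\eta_1$ such that
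$\Phi^{2j}U_{2\eta_1}\subset U_{\eta_0}$ for $0\leq j<K$. If $W$ is
short and meets $U_{\eta_1}$, then
$z^\kappa_{2K}(W)\leq0.95^K\nu(W)^\kappa$. If $W$ is short and avoids
$U_{\eta_1}$, Lemma \ref{complex} gives
$z^\kappa_{2K}(W)\lesssim K\lambda_0^{-2K}C_*^{\kappa K}\nu(W)^\kappa$,
where $C_*$ bounds the change of $\cos\alpha$ under $\Phi^2$. Choose
$\kappa_0\leq1/10$ with $C_*^{\kappa_0}\leq\lambda_0$. Then
\eqref{eq:claim} holds for $K$ large.
\end{proof}

For $z\in W$, let $W_j$ be the component of $\Phi^jW$ containing
$\Phi^jz$, and let $\tau_j=\tau(\Phi^jz)$. Put $\beta=1+\kappa_0$.

\begin{cor}\label{typical}
For all $\delta,\eta>0$ there is $K\geq1$ such that, if $W\in\cW$ and
$|W|\geq\delta$, all points of $W$ outside a subset of length $\eta|W|$
satisfy
\begin{equation}\label{eq:typical}
 \sum_{j=0}^l\bigl(|W_j|^{-1/\beta}+\tau_j\bigr)\leq K(l+1)
 \qquad\text{for all }l\geq0.
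\end{equation}
\end{cor}

\begin{proof}
Give $W$ its normalized length. Let $\cF_j$ be generated by the branches
of $\Phi^j$, and let $V_j=\nu(W_j)^{\kappa_0}/|W_j|$. The conditional
measure on $W_j$ is comparable to normalized length. So Lemma
\ref{growth} gives $\E(V_{j+n}|\cF_j)\lesssim\theta^nV_j+1$. As
$V_0\lesssim\delta^{-\beta}$, the expectations $\E V_j$ are bounded in
terms of $\delta$. If $W_j\subset\Omega_2$, then
$\tau_j^\beta\lesssim\nu(W_j)^\beta\lesssim V_j$. If
$W_j\subset\Omega_1$, then
$\E(\tau_j^\beta|\cF_j)\lesssim|W_j|^{-1}\int\psi^{-\beta}\dd p\lesssim
V_j$. We conclude by Lemma \ref{mart}.
\end{proof}

By time reversal, all these statements have counterparts for the
\emph{backward curves} $\iota W$, $W\in\cW$. These are nonincreasing
graphs over the $b$ axis, and their lengths are measured in $b$. The
next lemma is our substitute for mixing.

\begin{lem}\label{product}
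Let $n,n'\geq1$. Let $U\subset\Omega$ be the union of a measurable
family of disjoint curves of length at least $\delta$, each the image of
a horizontal segment under a branch of $\Phi^n$. Define $B$ in the same
way, with vertical segments and $\Phi^{-n'}$. Then
$\Leb(U\cap B)\lesssim\delta^{-2}\Leb(U)\Leb(B)$.
\end{lem}

\begin{proof}
Let $W\in\cW$. Being nondecreasing, it meets each curve of $B$ at most
once. The curves of $B$ are level sets of $y=a\circ\Phi^{n'}$. Write
$\dd a/\dd b=-\tilde k\leq0$ along them, and let $\tilde J$ be the
expansion of the corresponding vertical segment $I$ under $\Phi^{-n'}$.
Preservation of area gives $\dd y=\pm\tilde J(\dd a+\tilde k\dd b)$.
Hence $|\dd y/\dd a|\geq\tilde J\gtrsim\delta/|I|$ along $W$. Changing
variables, we get
\[
 |W\cap B|\lesssim\delta^{-1}\int\sum_{I\subset\{a=y\}}|I|\dd y
 =\delta^{-1}\Leb(B).
\]
Now apply this to each curve $W=\Phi^nI'$ of $U$. Since
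$J_n\gtrsim\delta/|I'|$, we have
$|I'\cap\Phi^{-n}B|\lesssim\delta^{-2}|I'|\Leb(B)$. Integrating over the
horizontal segments $I'$ proves the lemma.
\end{proof}

\section{Proof of the main theorem}

We label each crossing by the index of the next collision. This leads to
the space $X=\Z\times\Omega$, with its product measure $\Leb$, and to
the measure preserving map $\hPhi(t,z)=(t+\tau(z),\Phi z)$. A point
$x\in M$ determines an orbit $O(x)$ of $\hPhi$, which has at most two
points with any given time $t$. For $f\geq0$,
\begin{equation}\label{eq:campbell}
 \int_M\sum_{\xi\in O(x)}f(\xi)\dd\mu(x)=c_0\int_Xf\dd\Leb.
\end{equation}

The \emph{hit set} $E\subset X$ of a family of discs consists of the
points $(t,z)$ such that, for some $0\leq j<\tau(z)$, the $j$-th
collision after $z$ lies in $A_{t+j}$. Thus
$\sum_t\mu(H_t)=c_0\Leb(E)$. The measure preserving map
$R(t,z)=(1-t-\tau(z),\iota\Phi z)$ conjugates $\hPhi$ to its inverse. It
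sends $E$ to the hit set of the reversed family, obtained by changing
$n$ to $-n$ and $\phi$ to $-\phi$.

Up to Proposition \ref{key}, we consider a finite family of discs,
indexed by a subset of $\Z$. Put $\mu_n=\mu(A_n)$, $d_n=\sup_{A_n}u$ and
$\gamma_n=\sup_{A_n}\cos\phi$. Then $d_n,\gamma_n\gtrsim r_n$ and
$\mu_n\asymp r_n^2\gamma_n$. Each $A_n$ contains a rectangle $A'_n$ with
sides comparable to $r_n$, on which $u\asymp d_n$ and
$\cos\phi\asymp\gamma_n$. The following lemma is C\'ordoba's argument.

\begin{lem}\label{cordoba}
We have $\Leb(E)\gtrsim\sum_n\mu_n/\log(2/d_n)$. In particular,
$\sum_n\mu_n\sqrt{d_n}\lesssim\Leb(E)$.
\end{lem}

\begin{proof}
Let $E_n\subset E$ be the set of crossings whose series hits $A'_n$ at
time $n$. Then $\Leb(E_n)\asymp\mu_n$. If $E_i$ meets $E_j$ with $i<j$,
then $d_i\asymp d_j$, $\gamma_i\asymp\gamma_j$ and $j-i\lesssim1/d_i$.
Given the position at time $i$, a hit at time $j$ confines $u$ to a set
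of length $O(r_j/(j-i))$, since $\Delta'\geq2$. Hence
\[
 \Leb(E_i\cap E_j)\lesssim\frac{\gamma_ir_ir_j}{j-i}
 \lesssim\frac{\mu_i+\mu_j}{j-i}.
\]
Let $w_n=1/\log(2/d_n)$ and $f=\sum w_n1_{E_n}$. Then
$\int f\asymp\sum w_n\mu_n$ and $\int f^2\lesssim\sum w_n\mu_n$. We
conclude with $\Leb(E)\geq(\int f)^2/\int f^2$.
\end{proof}

We now cut $E$ into vertical segments. Fix $t$, a branch of $\Phi$ and a
value of $a$. The values of $b$ for which the series hits a given $A_n$
at time $n$ form an interval. We call it a \emph{primitive segment} and
give it the \emph{size}
\begin{equation}\label{eq:size}
 \sigma=r_n\sqrt u\ \text{ on }\Omega_1,\qquad
 \sigma=\min(r_n/\sqrt u,\ u)\ \text{ on }\Omega_2.
\end{equation}
For given $n$ and $a$, there are $O(1+r_n/u)$ primitive segments over
all $t$ and all branches. Indeed, the numbers of earlier and later
collisions in the series change only at positions spaced by
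$\Delta(u)\geq2u$.

For fixed $t$, branch and $a$, order the primitive segments by
decreasing size, and remove from each one the union of the previous
ones. This partitions $E$ into vertical segments, called \emph{chords},
which inherit a size. We write $\sigma(\xi)$ for the size of the chord
containing $\xi$. The endpoints of a chord of size at least $\rho$ are
endpoints of primitive segments of size at least $\rho$. So, on each
line, the total size of the chords is at most twice that of the
primitive segments.

The symbol $\sum_I$ will mean: sum over the chords on each vertical
line, integrate in $a$, and sum over $t$ and the copies of $Y$. For
instance, $\sum_I|I|=\Leb(E)$. For a chord $I$, the image $\Phi I$ is a
horizontal segment of the same length. The map $R$ sends our chords to
chords of the reversed family, with the same sizes.

\begin{lem}\label{chords}
\begin{enumerate}
\item For $W\in\cW$, $t\in\Z$ and $\rho>0$, the set of $z\in W$ such
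that $(t,z)\in E$ and $\sigma(t,z)\leq\rho$ has length $O(\rho)$.
\item We have $\sum_I\sigma(I)z_2(\Phi I)\lesssim\Leb(E)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Consider the points of $W$ lying in a primitive segment of size at
most $\rho$ associated with $A_{t+j}$, and let $r=r_{t+j}$. At these
points $u\lesssim1/(j+1)$.

If $W\subset\Omega_1$, the $j$-th collision has polar angle
$\alpha+\sgn(p)(\pi/2-(2j+1)\psi)$. On either side of $p=0$, its
derivative along $W$ is $k+(2j+1)/\sin u$. Since
$ru\leq\rho\sqrt u\lesssim\rho(j+1)^{-1/2}$, our points have total
length $O(\rho(j+1)^{-3/2})$.

If $W\subset\Omega_2$, first discard the set $\{u\leq\rho\}$, whose
length is at most $2\rho$. At the remaining points
$r\leq\rho\sqrt u\lesssim\rho(j+1)^{-1/2}$. For $j=0$, the angle
$\alpha$ is confined to a set of length $O(r)$. For $j\geq1$ and, say,
$\alpha>0$, the $j$-th collision has abscissa
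\begin{equation}\label{eq:xj}
 x_j=\frac{(2j+1)\cos\alpha-p}{\sin\alpha},\qquad\text{with }
 -\frac{\dd x_j}{\dd\alpha}
 =\frac{2j+1-p\cos\alpha+k\sin\alpha}{\sin^2\alpha}\geq2j.
\end{equation}
The length is again $O(\rho(j+1)^{-3/2})$. Summing over $j$ proves (1).

(2) By Lemma \ref{curves}(3), $z_2(\Phi I)\lesssim z_1(\Phi I)$.

\emph{Chords in $\Omega_2$.} Put $w=|\sin\alpha|\cos\alpha=\cos\phi\sin
u$, which is constant on $I$. We claim that
$z_2(\Phi I)\lesssim w+|I|/w$. Suppose first that $|\alpha|\leq\pi/4$.
The orbit has just hit a flat side, so $|h|>1-L|\tan\alpha|$ on
$\Phi I$. Hence $|\alpha|<\psi\lesssim|\alpha|^{1/2}$ on $\Phi I$, and
the claim follows from \eqref{eq:one}. If $|\alpha|>\pi/4$, then
$\Phi I$ meets at most three branches, on which $\Lambda\asymp1$. On the
images we have $u\asymp w$, and the claim follows by applying
\eqref{eq:one} to them.

By \eqref{eq:size}, $\sigma(1+r_n/u)\lesssim r_n/\sqrt u$. Also
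$w\leq\gamma_nu$, and $a$ ranges over a set of length $O(r_n)$. Counting
primitive segments, we obtain
\[
 \sum_I\sigma w\lesssim\sum_nr_n^2\gamma_n\sqrt{d_n}\lesssim\Leb(E)
\]
by Lemma \ref{cordoba}. It remains to bound
$\sum_I\sigma|I|/w=\int_{E}\sigma/w$. Where $|\alpha|>\pi/4$, we have
$\sigma\leq u\lesssim w$. The region $|\alpha|\leq\pi/4$ involves only
discs with $d_n\asymp1$. Each contributes at most
$Cr_n\int_{A_n}\dd\mu/\cos\phi\lesssim r_n^3\lesssim\mu_n$. Lemma
\ref{cordoba} bounds the total by $C\Leb(E)$.

\emph{Chords in $\Omega_1$.} By \eqref{eq:one},
$z_1(\Phi I)\lesssim1+\int_{\Phi I}\dd\alpha/\cos\alpha$. Here
$|\dd a|=\sin u\,|\dd u|$ and $\gamma_n\asymp d_n$. So the first term
contributes
\[
 \sum_I\sigma\lesssim\sum_n\int_{u(A_n)}r_n\sqrt u\,(u+r_n)\dd u
 \lesssim\sum_n\mu_n\sqrt{d_n}\lesssim\Leb(E).
\]
The second term contributes $\int_E\sigma/\cos\tilde\alpha$, where
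$\tilde\alpha=\alpha\circ\Phi$. The region $\cos\tilde\alpha\geq1/2$
gives $O(\Leb(E))$. Elsewhere $|p|<1/2$, so $N\leq2$, and only discs
with $d_n\asymp1$ are involved. For such a disc, $(\tilde\alpha,p)$ lies
in boundedly many sets of diameter $O(r_n)$. As $|p|<\cos\tilde\alpha$,
the function $1/\cos\tilde\alpha$ is at most a constant times the
inverse distance to the corners $(\pm\pi/2,0)$. Its integral over these
sets is therefore $O(r_n)$. The disc contributes $O(r_n^2)=O(\mu_n)$,
and Lemma \ref{cordoba} applies once more.
\end{proof}

\begin{prop}\label{key}
Every finite family of discs satisfies
\[
 \mu\Bigl(\bigcup_nT^{-n}A_n\Bigr)\gtrsim\min(1,\Leb(E)).
\]
\end{prop}

\begin{proof}
Let $\ell(I)$ be the least integer $\ell\geq2$ with
$\theta^\ell\leq\sigma(I)$, so that $\sigma\asymp\theta^\ell$. By Lemma
\ref{growth},
\begin{equation}\label{eq:zl}
 z_l(\Phi I)\lesssim\theta^lz_2(\Phi I)+|I|\qquad(l\geq2).
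\end{equation}
Lemma \ref{chords}(2) then gives
$\sum_Iz_{\ell(I)}(\Phi I)\lesssim\Leb(E)$.

\emph{Step 1: trimming.} For $\xi$ in a chord $I$ with $\ell(I)=\ell$,
put $\xi^+=\hPhi^{\ell+1}\xi$ and $\xi^-=\hPhi^{-\ell}\xi$. The point
$\xi^+$ lies on a component $W(\xi)\in\cW$ of $\Phi^{\ell+1}I$, and
\[
 \Leb\{\xi\in E:|W(\xi)|<\delta\}\leq\delta\sum_Iz_{\ell(I)}(\Phi I)
 \lesssim\delta\Leb(E).
\]
Fix $\delta$ small, and apply Corollary \ref{typical} with $\eta$ small
to the remaining components. By bounded distortion, we get a constant
$K$ such that $\xi^+\in W(\xi)$ satisfies \eqref{eq:typical} for all
$\xi$ outside a set of measure $\Leb(E)/4$. Using $R$, the same holds in
backward time for $\xi^-$ and the component of $\Phi^{-\ell}I$
containing it. Let $E'$ be the set where both properties hold. Then
$\Leb(E')\geq\Leb(E)/2$.

Let $S(x)$ be the number of points of $O(x)$ in $E'$. By
\eqref{eq:campbell}, $\int S\dd\mu\gtrsim\Leb(E)$ and
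\[
 \int S^2\dd\mu
 =c_0\Leb(E')+2c_0\sum_{l\geq1}\Leb(E'\cap\hPhi^{-l}E').
\]
By \eqref{eq:second}, it suffices to show that the last sum is
$O(\Leb(E)+\Leb(E)^2)$. This sum is the measure of the set of pairs
$\xi\in E'$, $\xi'=\hPhi^l\xi\in E'$. Call a pair \emph{close} if
$l\leq\ell(\xi)+\ell(\xi')+1$, and \emph{distant} otherwise.

\emph{Step 2: close pairs.} The pairs with $l\leq2$ have measure at most
$2\Leb(E)$. For the others, the symmetry $R$ allows us to assume
$\sigma(\xi')\leq\sigma(\xi)$. Then $l\leq2\ell(\xi')+1$, and so
$\sigma(\xi')\lesssim\min(\sigma(\xi),\theta^{l/2})$. Each component of
$\hPhi^lI$ lies in a single slice $\{t\}\times\Omega$, so Lemma
\ref{chords}(1) applies to it. By \eqref{eq:zl} and Lemma
\ref{chords}(2), these pairs have measure at most
\[
 C\sum_I\sum_{l\geq3}z_{l-1}(\Phi I)\min(\sigma(I),\theta^{l/2})
 \lesssim\sum_I\bigl(\sigma(I)z_2(\Phi I)+|I|\bigr)\lesssim\Leb(E).
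\]

\emph{Step 3: distant pairs.} For a distant pair,
$\xi'^-=\hPhi^D\xi^+$ with $D\geq1$. Let $t_0$ and $t_1$ be the times of
$\xi^+$ and $\xi'^-$. By \eqref{eq:typical}, $t_1-t_0\leq KD$. For
$0\leq j\leq D$, the point $\hPhi^j\xi^+$ lies on a curve of $\cW$
coming from the chord of $\xi$, and on a backward curve coming from the
chord of $\xi'$. Call $j$ \emph{good} if both curves have length at
least $\delta_1=(4K)^{-\beta}$. By \eqref{eq:typical}, each of these two
conditions fails for at most $(D+1)/4$ indices. Hence
\begin{equation}\label{eq:good}
 \#\{\text{good }j\}\geq\frac{D+1}2\geq\frac{t_1-t_0+1}{2K}.
\end{equation}

Partition $E$ into sets $F$ according to the value of $\ell(\xi)$ and
the time $t_0$ of $\xi^+$. Partition it also into sets $F'$ according to
$\ell(\xi')$ and the time $t_1$ of $\xi'^-$. Fix $F$ and $F'$, with
$t_0\leq t_1$. Let $U_{j,t}$ be the set of points $\hPhi^j\xi^+$, for
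$\xi\in F$, which have time $t$ and lie on a component of length at
least $\delta_1$. Define $B_{j',t}$ in the same way from the points
$\hPhi^{-j'}\xi'^-$, for $\xi'\in F'$. An orbit has at most two points
with time $t$, so
\[
 \sum_{j\geq0}\Leb(U_{j,t})\leq2\Leb(F),\qquad
 \sum_{j'\geq0}\Leb(B_{j',t})\leq2\Leb(F').
\]
A distant pair in $F\times F'$ and a good index $j$ give a point of
$U_{j,t}\cap B_{D-j,t}$ for some $t\in[t_0,t_1]$. This point, together
with $j$ and $D-j$, determines the pair. By \eqref{eq:good} and Lemma
\ref{product}, the distant pairs in $F\times F'$ have measure at most
\[
 \frac{2K}{t_1-t_0+1}\sum_{t=t_0}^{t_1}\sum_{j,j'}
 \Leb(U_{j,t}\cap B_{j',t})\lesssim\Leb(F)\Leb(F').
\]
Summing over $F$ and $F'$ gives $O(\Leb(E)^2)$.
\end{proof}

\begin{lem}\label{zeroone}
For every sequence of discs, $\mu(\limsup T^{-n}A_n)\in\{0,1\}$.
\end{lem}

\begin{proof}
We discard the null set of orbits that hit a junction. Let $\cP$ be the
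partition of $M$ according to the side and the sign of $\phi$. The
itinerary of an orbit in $\cP$ determines the branches of $\Phi$ that it
follows.

Suppose that two orbits follow the same branches for $K$ steps before
and after some crossing. By \eqref{eq:twist} and the mean value theorem,
their difference evolves by
$(\delta a,\delta b)\mapsto\pm(\delta b+\tilde\Lambda\,\delta a,\delta
a)$ with $\tilde\Lambda\geq c$. If $\delta a\,\delta b\geq0$ at this
crossing, then $|\delta a|+|\delta b|$ is multiplied by at least $1+c$
every two steps in the future. Otherwise the same happens in the past.
So the two crossings are exponentially close in $K$.

Let $C_n(x)$ be the image under $T^n$ of the set of points with the same
itinerary as $x$ between times $n/2$ and $3n/2$. For almost every $x$
and large $n$, the ergodic theorem shows that this window contains a
number of series proportional to $n$ on each side of $n$. Also
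$\cos\phi(T^nx)\geq1/n$ for large $n$, since
$\mu(\cos\phi<1/n)\lesssim n^{-2}$. By \eqref{eq:xj} and the formula for
the polar angle, an error $\delta$ in the crossing changes the collision
at time $n$ by $O(n^2\sqrt\delta)$. Therefore $C_n(x)$ has diameter less
than $n^{-2}$ for large $n$.

The $n^{-2}$-neighbourhood of $\partial A_n$ has measure $O(n^{-2})$,
which is summable. Almost surely, for large $n$, the conditions
$T^nx\in A_n$ and $C_n(x)\subset A_n$ are thus equivalent. The event
that $C_n(x)\subset A_n$ infinitely often belongs to the tail
$\sigma$-algebra of $\cP$. It is trivial by Theorem \ref{K}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Almost surely all series are finite, so
$\limsup T^{-n}A_n=\limsup H_t$. If $\sum\mu(H_t)<\infty$, this set has
measure zero.

Assume that $\sum\mu(H_t)=\infty$, and fix $n_0$. The hit set of
$(A_n)_{n<n_0}$ has finite measure. So the measure of the hit set of
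$(A_n)_{n_0\leq n\leq n_1}$ tends to infinity with $n_1$. By Proposition
\ref{key}, $\mu(\bigcup_{n\geq n_0}T^{-n}A_n)$ is bounded below by a
positive constant independent of $n_0$. Hence $\limsup T^{-n}A_n$ has
positive measure, and full measure by Lemma \ref{zeroone}.
\end{proof}

\section{Proof of the other theorems}

\begin{proof}[Proof of Theorem \ref{suff}]
We have $u\leq d_n$ on $A_n$, and $d_n\gtrsim r_n$. In cases (1), (2)
and (3), this gives $\sum\mu_n/\log(2/d_n)=\infty$. Lemma \ref{cordoba}
and Theorem \ref{main} then apply.

In case (4), we may therefore assume that $u=0$ at the centre. Then
$u\asymp r_n$ on $A'_n$. Suppose that one series hits $A'_i$ at time $i$
and $A'_j$ at time $j$. Then $r_i\asymp r_j\asymp u$, and the two
positions differ by $O(u)$. Each collision advances the position by at
least $2u$, so $|j-i|\lesssim1$. The sets $E_n$ of Lemma \ref{cordoba}
thus have bounded overlap, and $\Leb(E)\gtrsim\sum\mu_n=\infty$.
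\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
We use the explicit Besicovitch set of Keich \cite{Ke}. Consider orbits
moving to the right between the flat sides, with abscissa $x$ and
$v=2\tan u$. Then $T(x,v)=(x+v,v)$, with a change of side.

For $\rho$ small, choose $K=2^k$ with $L/64<K\rho\leq L/32$. For
$0\leq j<K$, write $j/K=\sum_{i=1}^ke_i2^{-i}$ with $e_i\in\{0,1\}$, and
put
\[
 f_j(y)=\sum_{i=1}^ke_i2^{-i}\Bigl(\frac ik-y\Bigr),\qquad
 x_j=\frac L2+j\rho+K\rho f_j(0).
\]
Let $B_j$ be the disc of radius $\rho/10$ on the lower side, centred at
$x=x_j$, $v=3\rho/2$. We call $(B_0,\dots,B_{K-1})$ a \emph{block}. Its
discs have total measure comparable to $\rho$.

The first $j$ preimages of $B_j$ stay on the flat sides. In the
coordinates given by $x=L/2+K\rho\zeta$ and $v=\rho(1+y)$, we have
$x+jv-x_j=K\rho(\zeta-f_j(y))$. Hence
\[
 T^{-j}B_j\subset\{0<y<1,\ |\zeta-f_j(y)|<1/K\}.
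\]
Let $(i_0-1)/k\leq y\leq i_0/k$. The first $i_0$ terms of $f_j(y)$ give
at most $2^{i_0}$ values as $j$ varies, and the other terms add up to
$O(2^{-i_0}/k)$. So the union of these tubes has a section of length
$O(1/k+2^{i_0-k})$ at height $y$. Its area is $O(1/k)$, and therefore
\begin{equation}\label{eq:block}
 \mu\Bigl(\bigcup_{j<K}T^{-j}B_j\Bigr)\lesssim\frac{K\rho^2}{k}
 \asymp\frac{\rho}{|\log\rho|}.
\end{equation}

Choose small numbers $\rho_q$ with $\rho_{q+1}<\rho_q/2$ and
$g(\rho_q/10)|\log\rho_q|\geq4^q$. For $q=1,2,\dots$ in turn, repeat the
block of parameter $\rho_q$ exactly
$\lceil2^{-q}|\log\rho_q|/\rho_q\rceil$ times. This defines $(A_n)$. By
\eqref{eq:block} and the invariance of $\mu$, the probabilities of a hit
in the successive blocks are summable. On the other hand,
$\sum g(r_n)\mu(A_n)\gtrsim\sum2^q=\infty$. This proves (1).

For (2), take $g=1$ in this construction. The disc $20B_j$ contains
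$R_j=\{|x-x_j|<\rho/4,\ 3\rho<v<4\rho\}$, whose measure is comparable to
$\mu(B_j)$. We have
\[
 T^{-j}R_j\subset\{2<y<3,\ |\zeta-f_j(y)|<1/4K\}.
\]
If $i$ is the first digit where $j$ and $j'$ differ, then
$|f_j(y)-f_{j'}(y)|\geq(y-i/k)2^{-k}\geq1/K$ for $y>2$. So the sets
$T^{-j}R_j$ are disjoint, as in Fefferman's construction \cite{Fe}.

A series that hits some $R_j$ has length $O(K)$, and its value of $v$
determines $q$. It therefore hits only boundedly many of the sets $R_j$
over all blocks. By Theorem \ref{main}, $(20A_n)$ is a Borel-Cantelli
sequence, whereas $(A_n)$ is not. Given $\lambda>1$, let $i\geq1$ be the
least integer such that $(\lambda^iA_n)$ is Borel-Cantelli. The discs
$\lambda^{i-1}A_n$ satisfy (2).
\end{proof}

\end{document}
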